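# Asymptotic behaviour of forested maps: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar maps carrying a spanning forest, with weight $u$ for each non-root tree, undergo a phase transition at $u=0$. The subexponential factor in their number is $n^{-5/2}$ for $u>0$, $n^{-3}$ for $u=0$, and $n^{-3}(\ln n)^{-2}$ for $-1\le u<0$. We give a short proof of this theorem of Courtiel's thesis, based on one equation with non-negative coefficients. The proof treats aperiodic, periodic and non-Eulerian maps together, and needs no hypothesis of analytic continuation. It also gives the asymptotic number of cubic maps for $u<0$, which the thesis left open.

## 1. Introduction

A *forested map* is a rooted planar map together with a spanning forest. Weighting each non-root tree by $u$ amounts to weighting the map by its Tutte polynomial at $(u+1,1)$, so the natural range is $u\ge-1$. The case $u=0$ goes back to Mullin [M]. Bousquet-Mélou and Courtiel [BC] proved the phase transition for tetravalent maps, and Courtiel's thesis [C] extends it to large families of Eulerian maps. For cubic maps and $u<0$, both works obtain only an expansion along the real axis. The study of Eulerian orientations [BE] relies on the same analysis, and the matrix-integral treatment [BCS] does not aim at full rigour. We know of no other proof.

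The difficulty lies in the case $u<0$. There, [C] uses positivity theorems for several classes of trees, including a long bijective argument for periodic maps (Chapter 5), and continuation and inversion theorems for implicit functions (Chapter 6). Three separate singularity analyses follow (Chapters 7–9).

We work instead with a single series $A(z,w)$, whose positivity is visible from its equation (3). For $u\le 0$ this equation is a contraction in a weighted $\ell^1$ norm, except at the expected singularities. This locates the radius of convergence and excludes all other dominant singularities at once. What remains is a local computation.

**Sources of the ideas.** The variable $w$ records the *charge* of the blossoming trees of [BDG], as in [BS]. Equation (3) is an algebraic counterpart of the "flippable edges" of [BC, C]. Proposition 3.1, the inequality of Lemma 3.2(c) and the elimination of $S$ in Section 5 also come from those works, and are proved here in full. The change of variable $x=y-D(y)$ appears in [BCS], and the rescaling in Lemma 6.2 is classical [dB, §2.4].

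**Organization.** Section 2 states the theorems. Sections 3 and 4 set up the equations, and Sections 5–7 contain the asymptotic analysis. Section 8 works out the cubic case. Section 9, which is independent, gives a one-paragraph proof of the main theorem of the second part of [C].

## 2. Presentation of the theorems

All vertices have degree at least $3$, and a vertex of degree $k$ has weight $d_k\ge0$. Put $D(y)=\sum_{k\ge3}d_ky^{k-1}$. Our only hypothesis is:

> $D'(y_c)=1$ for some $y_c>0$ in the open disc of convergence of $D$.

Set $x_c=y_c-D(y_c)$, and define
$$Y(x)=x+D(Y(x)),\qquad T(x)=D(Y(x))=\sum_{\ell\ge3}T_\ell\,x^{\ell-1}.$$
The weights are *Eulerian* if $d_k=0$ for all odd $k$. In that case $D$, $Y$ and $T$ are odd.

Fix $u\ge-1$. Let $F(z)=\sum_n f_n(u)z^n$ count weighted forested maps by faces, and let $\rho=\rho_u$ be its radius of convergence. Put $p_k=(k-2)/2$ for even $k$, $p_k=k-2$ for odd $k$, and $p=\gcd\{p_k:d_k>0\}$. Euler's relation $2(n-2)=\sum_v(\deg v-2)$ shows that $f_n(u)=0$ unless $n\equiv2\pmod p$.

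We call a series in $z^j\mathbb R[[z^p]]$ *$\Delta$-analytic* if it is analytic in $|z|<\rho$, at every point of $|z|=\rho$ with $z^p\ne\rho^p$, and in a neighbourhood of $\rho$ slit along $[\rho,\infty)$.

**Theorem 2.1.** *The series $F$ is $\Delta$-analytic. There is $c_u>0$ such that, as $n\to\infty$ with $n\equiv2\pmod p$,*
$$f_n(u)\sim\begin{cases}c_u\,\rho^{-n}n^{-3}(\ln n)^{-2}&\text{if }-1\le u<0,\\ c_u\,\rho^{-n}n^{-3}&\text{if }u=0,\\ c_u\,\rho^{-n}n^{-5/2}&\text{if }u>0.\end{cases}$$
*For $u<0$ we have $c_u=p\rho^2b_u$, where, as $z\to\rho$,*
$$F''(z)=F''(\rho)+\frac{b_u+o(1)}{\ln(1-z/\rho)}.$$

**Theorem 2.2.** *For Eulerian weights, $\phi(x)=\sum_iT_{2i}\binom{2i-1}{i}x^i$ has radius $\tau_0=x_c^2/4$, and*
$$\rho_u=\tau_u-u\phi(\tau_u),$$
*where $\tau_u=\tau_0$ if $u\le0$, and $u\phi'(\tau_u)=1$ if $u>0$. The function $u\mapsto\rho_u$ is decreasing and $C^\infty$, and it is analytic except at $0$. As $u\to0^+$, we have $\rho_u=\tau_0-u\phi(\tau_0)+O(\exp(-c/u))$ for some $c>0$. For $u<0$, we have $F''(\rho)=-2(2y_c-x_c)/(ux_c)$.*

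**Remark.** These statements contain Theorems 7.1.1, 7.1.2 and 7.1.4 of [C], with $\kappa=x_c^2$ and $\sigma=y_c/x_c$, as well as the theorem of its Chapter 8. The thesis assumes that $D$ diverges at its radius, which implies our hypothesis. The extra continuation hypothesis of its Theorem 7.1.4 is not needed.

Besides the theorems of Pringsheim and Rouché and the analytic implicit function theorem in Banach spaces, we use two textbook results.

**Smooth inversion** [FS, §VI.7]. Let $\psi=O(x^2)$ have non-negative coefficients, and let $q=\gcd\{j-1:[x^j]\psi>0\}$. Suppose that $\psi'(\tau)=1$ for some $\tau>0$ in the open disc of convergence. Then the solution of $y=z+\psi(y)$ has radius $z_0=\tau-\psi(\tau)$, and is analytic at the points of $|z|=z_0$ with $z^q\neq z_0^q$. Near $z_0$ it is an analytic function of $\sqrt{z_0-z}$, beginning with $\tau-\sqrt{2/\psi''(\tau)}\,\sqrt{z_0-z}$.

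In particular $Y(x)=y_c-\gamma\sqrt{x_c-x}+\cdots$, with $\gamma=\sqrt{2/D''(y_c)}$.

**Transfer** [FS, Theorems VI.2–VI.5]. Throughout, $\zeta=\rho-z$ and $L=\ln(1/\zeta)$. Let $B\in z^j\mathbb R[[z^p]]$ be $\Delta$-analytic, with $B=(c+o(1))\zeta^{-\alpha}L^{-\nu}$ at $\rho$ and $\alpha>0$. Then, for $n\equiv j\pmod p$,
$$[z^n]B=\big(pc/\Gamma(\alpha)+o(1)\big)\,\rho^{-n-\alpha}\,n^{\alpha-1}(\ln n)^{-\nu}.$$

## 3. Equations for forested maps

We start from the enumeration of ordinary maps [BG, (2.5)–(2.6)], stated in dual form. Let $M$ count rooted planar maps with weight $z$ per face, $g_\ell$ per non-root vertex of degree $\ell$, and $h_\ell$ for a root vertex of degree $\ell$, where $\ell\ge3$. Write
$$X=w^{-1}+S+Rw.$$
Then $\partial_zM=[w^0]\sum h_\ell X^\ell$, where $R$ and $S$ are the unique series in $z$ without constant term such that
$$R=z+[w^1]\sum g_\ell X^{\ell-1},\qquad S=[w^0]\sum g_\ell X^{\ell-1}.\tag{1}$$

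**Proposition 3.1.** *Take $g_\ell=uT_\ell$ in (1), and put $A=Y(X)$. Then*
$$R=z+u[w^1]D(A),\qquad S=u[w^0]D(A),\qquad F'=[w^0]A\,D(A).\tag{2}$$
*For Eulerian weights, $S=0$.*

*Proof.* Consider plane trees with $\ell$ dangling half-edges, called legs. By decomposition at the root vertex, $T_\ell$ counts those rooted at a leg, and $[x^\ell]\sum d_kY^k=[x^\ell]YD(Y)$ counts those rooted at a corner.

Contracting the trees of a forested map gives a rooted map with the same faces. Conversely, fix in every rooted map one half-edge at each non-root vertex. Replace such a vertex by a leg-rooted tree whose root leg is the chosen half-edge. Replace the root vertex by a corner-rooted tree, matching the root corners. These two operations are mutually inverse. Hence $F=M$ with $g_\ell=uT_\ell$ and $h_\ell=[x^\ell]YD(Y)$.

If $T$ is odd, then $S=0$ solves the second equation. ∎

Since $z=w^{-1}\cdot zw$, the series $A$ is a power series in $w^{-1}$ and $zw$ without constant term. Write $A=\sum_{j\in\mathbb Z}A_j(z)w^j$. Let $\Lambda$ be the operator that multiplies the coefficients of $w^0$ and $w^1$ by $1+u$ and leaves the others unchanged. Substituting (2) into $A=X+D(A)$ gives our key equation:
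$$\boxed{A=w^{-1}+zw+\Lambda D(A).}\tag{3}$$
Below, $\preceq$ denotes coefficientwise inequality.

**Lemma 3.2.** *Let $u\ge-1$.*

*(a) We have $A\succeq w^{-1}+zw$. If $u\le0$, then also $A\preceq Y(w^{-1}+zw)$.*

*(b) The series $A_{-1}(z)$ contains the monomial $1$, and the monomial $z^{p_k}$ whenever $d_k>0$.*

*(c) We have $0\preceq[w^1]D(A)\preceq F'$. In particular $R\in z\mathbb R[[z^p]]$.*

*Proof.* Since $D=O(y^2)$ and $1+u\ge0$, part (a) follows from (3) by induction on the total degree in $w^{-1}$ and $zw$.

For (b), consider the term $d_kA^{k-1}$ of $D(A)$. If $k$ is even, it contains $w^{-k/2}(zw)^{k/2-1}=z^{p_k}w^{-1}$. If $k$ is odd, it contributes $w^{1-k}$ to $A$, and therefore also contains $w^{1-k}(zw)^{k-2}=z^{p_k}w^{-1}$. None of these monomials is affected by $\Lambda$.

Part (c) follows from (2) and $A\succeq w^{-1}$. ∎

## 4. The source of the logarithm

The function $P(y)=y-D(y)$ is increasing on $[-y_c,y_c]$, and its inverse extends $Y$ to $[P(-y_c),x_c]$. In the interior of this interval, $Y$ is analytic and $Y'>0$. For non-Eulerian weights this also holds at the left endpoint, because $D'(-y_c)<1$.

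On the circle $w=e^{it}/r$, with $r=\sqrt R$, we have $X=S+2r\cos t$. We therefore introduce two variables $\varepsilon\ge0$ and $r>0$, and set
$$X_t=x_c-\varepsilon-2r(1-\cos t),\qquad J[H,Q](\varepsilon,r)=\big\langle H(Y(X_t))\,Q(t)\big\rangle.$$
Here $\langle\cdot\rangle$ is the mean over $t\in I$, where $I=[-\pi/2,\pi/2]$ for Eulerian weights and $I=[-\pi,\pi]$ otherwise.

**Lemma 4.1.** *Let $r_c>0$ satisfy $x_c-4r_c\ge P(-y_c)$. Let $H$ be real-analytic on $[-y_c,y_c]$, and let $Q$ be a real trigonometric polynomial. Near $(0,r_c)$,*
$$J[H,Q]=g(\varepsilon,r)+h(\varepsilon,r)\,\varepsilon\ln\varepsilon,$$
*where $g$ and $h$ are analytic and*
$$h(0,r_c)=\lambda H'(y_c)Q(0),\qquad\lambda=\frac{\gamma}{2|I|\sqrt{r_c}}.$$

*Proof.* Put $s=2\sqrt r\sin(t/2)$ and $\xi=\sqrt{\varepsilon+s^2}=\sqrt{x_c-X_t}$. Fix a small $\delta>0$. The range $|s|\ge\delta$ contributes an analytic function of $(\varepsilon,r)$. The rest is $\int_{-\delta}^{\delta}N(\xi,s,r)\,ds$, where $N$ is analytic at $(0,0,r_c)$ and $\partial_\xi N(0,0,r_c)=-2\lambda H'(y_c)Q(0)$.

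Substitute $v=\xi+s$. Then $\varepsilon/v=\xi-s$ and $ds=\xi\,dv/v$. The endpoints $v_\pm=\sqrt{\delta^2+\varepsilon}\pm\delta$ are analytic in $\varepsilon$, and $v_+v_-=\varepsilon$. For small $\delta$ we have a normally convergent expansion
$$\xi N=\sum_{i,j\ge0}c_{ij}(r)\,v^i(\varepsilon/v)^j,\qquad c_{00}=0,\quad c_{11}=\tfrac12\partial_\xi N(0,0,r).$$
Integrating term by term gives
$$\sum_{i\ne j}c_{ij}\frac{v_+^iv_-^j-v_-^iv_+^j}{i-j}+(2\ln v_+-\ln\varepsilon)\sum_{i\ge1}c_{ii}\,\varepsilon^i,$$
which has the required form. ∎

## 5. When $u>0$

Regard the three coefficient extractions in (2) as series $\phi_1$, $\phi_2$, $\theta$ in $(x,y)=(R,S)$. They have non-negative coefficients and converge for $x,y\ge0$ with $y+2\sqrt x<x_c$. In that region,
$$\partial_x\phi_1=\partial_y\phi_2=\frac1{2\pi}\int_{-\pi}^{\pi}Y'(y+2\sqrt x\cos t)\,dt-1.\tag{4}$$

Define $\tilde S(x)$ by $\tilde S=u\phi_2(x,\tilde S)$ and $\tilde S(0)=0$. Put $\psi(x)=u\phi_1(x,\tilde S(x))$ and $\vartheta(x)=\theta(x,\tilde S(x))$. Then
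$$R=z+\psi(R),\qquad F'=\vartheta(R).$$
The series $\tilde S$, $\psi$, $\vartheta$ have non-negative coefficients. They converge on $[0,x_*)$, where $x_*=\sup\{x>0:\tilde S(x)+2\sqrt x<x_c\}>0$.

**1. There is $\tau<x_*$ with $\psi'(\tau)=1$.** Suppose not. Then
$$\psi'=u\,\partial_x\phi_1+u\,\partial_y\phi_1\cdot\tilde S'<1\quad\text{on }[0,x_*),$$
so (4) stays bounded along $y=\tilde S(x)$. This forces $\tilde S(x_*)+2\sqrt{x_*}<x_c$. Indeed, equality would make the limiting integrand of order $1/|t|$, contradicting Fatou's lemma.

It follows that $\tilde S$ is analytic at $x_*$. For Eulerian weights this is clear, since $\tilde S=0$. Otherwise $\partial_y\phi_1\cdot\tilde S'$ is a non-zero series with non-negative coefficients. Hence $u\partial_y\phi_2<1$ at $(x_*,\tilde S(x_*))$, and the implicit function theorem applies. By Pringsheim's theorem $\tilde S$ converges beyond $x_*$, which contradicts the definition of $x_*$.

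**2. Conclusion.** Let $d_k>0$. Then $T_k>0$ and $T_{2k-2}>0$, so $\psi$ contains the monomial $x^{1+p_k}$. Moreover $x-\psi(x)$, being the compositional inverse of $R$, lies in $x\mathbb R[[x^p]]$. Smooth inversion thus applies with $q=p$.

Since $\tau<x_*$ and $\vartheta'(\tau)>0$, the series $F'=\vartheta(R)$ has radius $\rho=\tau-\psi(\tau)$, is $\Delta$-analytic, and satisfies $F'''\sim c\,\zeta^{-3/2}$ with $c>0$. Transfer proves Theorem 2.1 for $u>0$. ∎

## 6. When $u\le0$

### 6.1. The circle of convergence

In the next proposition $\rho$ is constructed directly. We shall then see that $F$ is singular there, so that $\rho=\rho_u$.

**Proposition 6.1.** *Let $-1\le u\le0$. There is $\rho>0$ with the following properties.*

*(i) The series $R$, $S$, $F'$ converge absolutely for $|z|\le\rho$. They are analytic at every point of $|z|=\rho$ with $z^p\ne\rho^p$.*

*(ii) On $(0,\rho]$ we have $R>0$. Put $r=\sqrt R$ and $\varepsilon=x_c-S-2r$. Then $\varepsilon\ge0$, with equality exactly at $z=\rho$. Moreover $S-2r\ge P(-y_c)$, and*
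$$F'=J[yD,1],\qquad r-\frac zr=uJ[D,\cos],\qquad S=\begin{cases}0&\text{for Eulerian weights},\\uJ[D,1]&\text{otherwise}.\end{cases}\tag{5}$$

*Proof.* **1. Definition of $\rho$.** For $z,w>0$, the sum $A(z,w)$ is defined in $[0,\infty]$. Consider the set of pairs $(z,w)$ with $z\ge x_c^2/4$, $w>0$ and $A(z,w)\le y_c$. By Lemma 3.2(a), it contains $(x_c^2/4,\,2/x_c)$, and $w^{-1}+zw\le y_c$ on it. By Fatou's lemma it is closed, hence compact. Let $(\rho,w_c)$ be any point of this set with largest first coordinate.

**2. The contraction.** Work in the Banach algebra of Laurent series in $w$ with norm
$$\Big\|\sum a_jw^j\Big\|=\sum|a_j|\,w_c^{\,j}.$$
In this algebra $A(z,\cdot)$ is an absolutely convergent power series on $|z|\le\rho$, of norm at most $y_c$. By (2), the series $R$, $S$, $F'$ converge absolutely there too.

Since $0\le1+u\le1$, we have $\|\Lambda\|\le1$. The derivative of the right-hand side of (3) with respect to $A$ therefore has norm at most $D'(\|A\|)$, which is less than $1$ if $\|A\|<y_c$. The implicit function theorem gives:

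> If $|z_0|=\rho$ and $\|A(z_0,\cdot)\|<y_c$, then $A$ extends analytically to a neighbourhood of $z_0$.

If $|z_0|=\rho$ and $z_0^p\ne\rho^p$, Lemma 3.2(b) gives $|A_{-1}(z_0)|<A_{-1}(\rho)$. Hence $\|A(z_0,\cdot)\|<y_c$, and (i) follows from (2).

If we had $A(\rho,w_c)<y_c$, then $A(\cdot,w_c)$ would be analytic at $\rho$. By Pringsheim's theorem it would converge, and stay below $y_c$, slightly beyond $\rho$. This contradicts maximality. As the choice of $w_c$ was arbitrary,
$$\min_{w>0}A(\rho,w)=y_c.$$

**3. The real axis.** Let $0<z\le\rho$. The substitution $w\mapsto1/(Rw)$ preserves $X$, so $A_j=R^jA_{-j}$. In particular $R=A_1/A_{-1}>0$, and
$$A=A_0+\sum_{j\ge1}A_{-j}\,(w^{-j}+R^jw^j).$$
The minimum over $w>0$ is attained at $w=1/r$. Since $A$ is strictly increasing in $z$, we obtain $A(z,1/r)\le y_c$, with equality exactly at $z=\rho$.

On the circle $w=e^{it}/r$, the series $A$ thus converges absolutely to a real number in $[-y_c,y_c]$, and $P(A)=S+2r\cos t$. Taking $t=0$ and $t=\pi$ gives the inequalities of (ii). Cauchy's formula turns (2) into (5). For Eulerian weights the two integrands are $\pi$-periodic, which justifies our choice of $I$. ∎

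From now on $r_c=\sqrt{R(\rho)}$. By (ii), Lemma 4.1 applies.

**The case $u=0$.** Here $r=\sqrt z$ and $\varepsilon=x_c-2\sqrt z$. Lemma 4.1 gives $F'=g(\zeta)+h(\zeta)\zeta\ln\zeta$, with $g,h$ analytic and $h(0)>0$. So $F$ is $\Delta$-analytic and $F'''\sim h(0)/\zeta$. Transfer proves Theorem 2.1 for $u=0$. ∎

### 6.2. The singular point

**Lemma 6.2.** *Let $G$ be real-analytic at $(0,0)$, with $G(0,0)=0$ and $C=\partial_\zeta G(0,0)>0$. Suppose that $\varepsilon(\zeta)>0$ tends to $0$ as $\zeta\to0^+$ and satisfies*
$$\varepsilon\ln(1/\varepsilon)=G(\zeta,\varepsilon).$$
*Then $\varepsilon$ extends analytically to a neighbourhood of $0$ slit along $(-\infty,0]$, in which*
$$\varepsilon\sim\frac{C\zeta}{L},\qquad\varepsilon'\sim\frac CL,\qquad\varepsilon''\sim\frac{C}{\zeta L^2}.$$

*Proof.* Put $\varepsilon=\zeta v/L$ and $\ell=L+\ln L-\ln v$, a determination of $\ln(1/\varepsilon)$. The equation becomes
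$$v=\frac L\ell\cdot\frac{G(\zeta,\zeta v/L)}{\zeta}.$$
As $\zeta\to0$ in the slit plane, the right-hand side tends to $C$ uniformly on $|v-C|\le C/2$. By Rouché's theorem there is exactly one root in this disc. It is simple, hence analytic in $\zeta$, and it tends to $C$.

For $\zeta>0$ this root is real by uniqueness. It yields the given function $\varepsilon$, because $\varepsilon\ln(1/\varepsilon)-G(\zeta,\varepsilon)$ is strictly increasing for small $\varepsilon>0$.

Differentiating $\varepsilon\ell=G$ twice gives
$$(\ell-1-\partial_\varepsilon G)\,\varepsilon'=\partial_\zeta G,\qquad(\ell-1-\partial_\varepsilon G)\,\varepsilon''=\varepsilon'^2/\varepsilon+O(1).$$
The estimates follow, since $\ell\sim L$. ∎

*Proof of Theorem 2.1 for $u<0$.* Treat $\eta=\varepsilon\ln(1/\varepsilon)$ as an independent variable. By Lemma 4.1, each $J=g-h\eta$ in (5) is then analytic in $(\varepsilon,\eta,r)$. We claim that for small $\zeta>0$,
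$$\eta=G(\zeta,\varepsilon),\qquad r=r^*(\zeta,\varepsilon),\tag{6}$$
where $G$ and $r^*$ are analytic at the origin, with $G=0$, $C=\partial_\zeta G>0$ and $\partial_\varepsilon r^*<0$ there.

**1. Eulerian weights.** Here $r=(x_c-\varepsilon)/2$, and the equation $r-z/r=u(g-h\eta)$ is linear in $\eta$. This gives (6), with $C=1/(|u|\lambda r_c)$.

**2. Other weights.** The equations (5) give $E_0=E_1=0$, where
$$E_0=x_c-\varepsilon-2r-uJ[D,1],\qquad E_1=x_c-\varepsilon-3r+\frac zr-uJ[D,1-\cos].$$
We evaluate everything at $\zeta=\varepsilon=\eta=0$, $r=r_c$. Put
$$\mu=1-u\langle T'(X_t)(1-\cos t)\rangle=(1+u)-u\langle Y'(X_t)(1-\cos t)\rangle>0.$$
The function $T'(X_t)(1-\cos t)$ is bounded near this point. Moreover, in $E_1$ the coefficient $h$ vanishes at $(0,r_c)$, so that $h\eta=o(\varepsilon)$ when $r=r_c$. We may therefore compute $\partial_rE_0$, $\partial_rE_1$ and $\partial_\varepsilon E_1$ under the integral sign.

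Integration by parts in (5) gives $\rho/r_c^2=1-2u\langle T'(X_t)\sin^2t\rangle$. Consequently
$$\partial_rE_1=-3-\rho/r_c^2+2u\langle T'(X_t)(1-\cos t)^2\rangle=-4\mu.$$
The other derivatives are immediate, and
$$dE_1=-\frac{d\zeta}{r_c}-\mu\,d\varepsilon-4\mu\,dr,\qquad dE_0=u\lambda\,d\eta-2\mu\,dr+\text{const}\cdot d\varepsilon.$$
The Jacobian with respect to $(r,\eta)$ is triangular and invertible. The implicit function theorem gives (6), with $\partial_\varepsilon r^*=-1/4$ and $C=1/(2|u|\lambda r_c)$.

**3. Conclusion.** In both cases $F'=F^*(\zeta,\varepsilon)$ and $R=r^*(\zeta,\varepsilon)^2$, with $F^*$ analytic at the origin. By Lemma 6.2 and Proposition 6.1(i), the series $F$ and $R$ are $\Delta$-analytic. Put
$$b_u=C\,\partial_\varepsilon F^*(0,0),\qquad \hat b=\frac{2Cr_c}{u}\,\partial_\varepsilon r^*(0,0)>0.$$
The chain rule gives
$$F''=-\partial_\zeta F^*(0,0)-\frac{b_u+o(1)}{L},\qquad F'''=\frac{b_u+o(1)}{\zeta L^2},\qquad\frac{R''}{u}=\frac{\hat b+o(1)}{\zeta L^2}.\tag{7}$$
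By Lemma 3.2(c), $F'''\succeq R''/u$. Applying transfer to both series shows that $b_u\ge\hat b>0$, and that
$$n^3f_n(u)\sim p\,b_u\,\rho^{2-n}(\ln n)^{-2}.\qquad∎$$

**Remark.** The third derivative is needed here. An error $o(1/L)$ in $F''$ transfers only to $o(\rho^{-n}/(n\ln n))$, which could hide the main term.

## 7. The radius in the Eulerian case

*Proof of Theorem 2.2.* We have $\phi(x)=\phi_1(x,0)$ and $R=z+u\phi(R)$. For $0<x\le\tau_0$ the series $\phi$ converges and equals $\sqrt x\,J[D,\cos](x_c-2\sqrt x,\sqrt x)$. By Lemma 4.1,
$$\phi(\tau_0-e)=g(e)+h(e)\,e\ln e,\qquad h(0)>0,\tag{8}$$
with $g,h$ analytic at $0$. So $\phi$ has radius $\tau_0$, and the same argument applies to $\theta(x,0)$.

The formula for $\rho_u$ comes from Section 5 if $u>0$, and from $2r_c=x_c$ if $u\le0$. The implicit function theorem gives analyticity for $u\neq0$, with $d\rho_u/du=-\phi(\tau_u)<0$. Thus $\rho_u$ is affine for $u\le0$ but not for $u>0$, so it is not analytic at $0$.

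Let $u\to0^+$ and $e=\tau_0-\tau_u$. By (8), $1/u=-h(0)\ln e+O(1)$, so $e\ln e=O(\exp(-c/u))$ for some $c>0$. Also,
$$\frac{de}{d(1/u)}=-\frac1{\phi''(\tau_u)}=e\,K(e,e\ln e),$$
with $K$ analytic at the origin. Hence the analytic functions of $(e,e\ln e)$ that vanish at the origin form a class stable under $d/d(1/u)$. Both $e$ and $\phi(\tau_u)-\phi(\tau_0)$ belong to it. It follows that $\rho_u-\tau_0+u\phi(\tau_0)$ and all its derivatives are exponentially small in $1/u$. This proves the estimate and the smoothness at $0$.

Finally, $(yD)'(y_c)=2y_c-x_c$. For $u<0$, Lemma 4.1 and (7) give $F''(\rho)=\lambda(2y_c-x_c)C=(2y_c-x_c)/(|u|r_c)$. ∎

## 8. Worked example: the cubic case

Take $D(y)=y^2$. Then $Y(x)=\frac12-\sqrt{\frac14-x}$, so $x_c=\frac14$, $\gamma=1$ and $p=1$.

For $u>0$, the condition $\psi'(\tau)=1$ of Section 5 gives the characteristic equation
$$(1-u\partial_x\phi_1)(1-u\partial_y\phi_2)=u^2\,\partial_y\phi_1\,\partial_x\phi_2\quad\text{at }(\tau,\tilde S(\tau)).$$

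For $u\le0$, put $a=\sqrt{r_c}$. At $z=\rho$ we have $Y(X_t)=\frac12-2a|\sin(t/2)|$. The integrals in (5) are elementary, and give
$$8(1+u)a^2-\frac{16u}{\pi}a=1-u,\qquad\rho_u=(1+u)a^4-\frac{4u}{3\pi}a^3.$$
The first equation has a unique positive root.

The identity $Y^3=(1-x)T-x^2$ turns (2) into $uF'=2z+S-(1+u)(2R+S^2)$. For $u<0$, Step 2 of Section 6.2 gives $\partial_\varepsilon R=-r_c/2$, $\partial_\varepsilon S=-1/2$ and $C=2\pi/(|u|a)$. Therefore
$$b_u=\frac{\pi\,\big(1-u+4(1+u)a^2\big)}{2u^2a}.$$
Solving for $a$ recovers the radius and the constant $\beta=-b_u$ of [C, Theorem 9.1.1]. Theorem 2.1 now gives the coefficients as well. For instance, $a=\pi/8$ at $u=-1$, so the number of cubic maps with $n$ faces and a spanning tree without internally active edges is
$$f_n(-1)\sim8\left(\frac{384}{\pi^2}\right)^{n-2}\frac1{n^3(\ln n)^2}.$$

## 9. Final comment: $\Delta$-activities

The second part of [C] is independent of the asymptotic results. Its main theorem can be read directly from the definition
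$$\mathsf T_\Gamma(x,y)=\sum_{B\subseteq E}(x-1)^{\mathrm{cc}(B)-1}(y-1)^{\mathrm{cycl}(B)}$$
of the Tutte polynomial of a connected graph $\Gamma$ with edge set $E$. Here $\mathrm{cc}$ is the number of components and $\mathrm{cycl}$ the cyclomatic number. The argument below condenses the interval-partition idea of [GT], [GM] and [C, Chapter 13], which is not ours.

A decision tree $\Delta$ names the next edge to treat, given the deletions and contractions already made. For $B\subseteq E$, treat all edges in this order. A loop of the current minor is deleted and put in $\mathcal L$. An isthmus is contracted and put in $\mathcal I$. Any other edge is contracted if it lies in $B$, and deleted otherwise. The edges of $\mathcal I\cup\mathcal L$ are called *active*.

**Theorem 9.1** ([C, Theorem 12.3.1]). *The polynomial $\mathsf T_\Gamma(x,y)$ counts spanning trees with weight $x$ per active edge in the tree and $y$ per active edge outside it.*

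*Proof.* Follow what remains of $B$ in the current minor. Contracting an isthmus outside $B$ lowers $\mathrm{cc}$ by one, and deleting a loop in $B$ lowers $\mathrm{cycl}$ by one. These are the only changes to either number. The run ends with a single vertex, so
$$\mathrm{cc}(B)-1=|\mathcal I\setminus B|,\qquad\mathrm{cycl}(B)=|\mathcal L\cap B|.$$
A run determines which inactive edges lie in $B$, and never tests the active ones. The sets $B$ with a given run therefore have total weight $x^{|\mathcal I|}y^{|\mathcal L|}$. Exactly one of them is a spanning tree, namely the one that contains $\mathcal I$ and avoids $\mathcal L$. Summing over runs proves the theorem. ∎
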